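# Which twists of group algebras have Hopf orders?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite group $G$, every Drinfeld twist $J$ and every prime $p$, we determine whether $(\mathbb CG)_J$ has a Hopf order at $p$, and whether it has one over a number ring. The answer is a condition on the normal subgroups of $G$ of nilpotency class at most two. It follows that a simple Hopf algebra obtained from a group algebra by a non-trivial twist never has a Hopf order over a number ring. It also follows that some semisimple Hopf algebras of prime power dimension have none. This answers three questions of Cuadra and Meir.

## 1. Introduction

A *twist* for a Hopf algebra $H$ is an invertible $J\in H\otimes H$ with
$$(J\otimes 1)(\Delta\otimes \mathrm{id})(J)=(1\otimes J)(\mathrm{id}\otimes\Delta)(J),\qquad (\varepsilon\otimes \mathrm{id})(J)=(\mathrm{id}\otimes\varepsilon)(J)=1 .$$
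The Hopf algebra $H_J$ is the algebra $H$ with coproduct $J\Delta(\cdot)J^{-1}$. Twists $J$ and $J'=(\nu\otimes\nu)J\Delta(\nu)^{-1}$ are *cohomologous*, and then conjugation by $\nu$ is an isomorphism $H_J\to H_{J'}$. A twist is *trivial* if it is cohomologous to $1\otimes1$.

A *Hopf order* of $H$ over a subring $R$ of the ground field is a Hopf algebra over $R$, finitely generated and projective as a module, which gives $H$ by extension of scalars. We call a complex Hopf algebra *integral* if it has a Hopf order over the ring of integers $\mathcal O_K$ of some number field. We call it *$p$-integral* if it has one over some localization $\mathcal O_{K,\mathfrak p}$ with $\mathfrak p\mid p$.

### Previous results

Cuadra and Meir found the first non-integral semisimple Hopf algebras in [CM1]. In [CM2] they proved that one twist of $\mathbb CA_n$ ($n\ge5$) and one twist of $\mathbb CS_{2m}$ ($m\ge4$ even) are not $2$-integral. Among their questions were the following.

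* Can $(\mathbb CG)_J$ be simple and integral, for a non-trivial twist coming from an abelian subgroup? (Question 5.1)
* Is every lower-semisolvable semisimple Hopf algebra integral? (Question 5.3)
* Is integrality preserved by extensions? (Question 5.4)

The strongest later results that I know all concern twists coming from an abelian subgroup $M$. Carnovale, Cuadra and Masut [CCM] proved non-integrality for all such non-trivial twists of the simple groups $\mathrm{PSL}_2(q)$ and ${}^2B_2(q)$, and for those of $\mathrm{SL}_3(p)$ with $M$ a $p$-group. Using the classification of finite simple groups, they deduced that every non-abelian simple group has *some* non-integral twist. Further families appear in [CM3, Mas].

In the other direction, Cuadra and Meir [CM3] proved integrality when one factor of a Lagrangian decomposition of $M$ lies in an abelian normal subgroup of $G$. They asked whether Hopf orders of $(KG)_J$ always come from Hopf orders of $KG$ for which the twist is integral.

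### New results

By Movshev [Mo] and Etingof–Gelaki [EG], each twist of $\mathbb CG$ is cohomologous to one attached to a pair $(M,\psi)$. Here $M\le G$ is a subgroup, not necessarily abelian, and $\psi$ is a $2$-cocycle on $M$ whose twisted group algebra $\mathbb C^\psi M$ is simple. We recall the correspondence in Section 2. The twist is trivial exactly when $M=1$. For commuting $a,b\in M$ put
$$\beta(a,b)=\psi(a,b)/\psi(b,a).$$
If $M$ is abelian and $J=\sum\omega(\chi,\chi')e_\chi\otimes e_{\chi'}$ with $\omega$ non-degenerate, as in [CM2], then $\beta$ is the symplectic form on $M$ dual to the alternation of $\omega$, up to inversion.

**Definition.** An *orthogonal triple* $(N,A,D)$ consists of a normal subgroup $N$ of $G$ of nilpotency class at most $2$ and subgroups
$$A\le M\cap Z(N),\qquad D\le M\cap N,\qquad\text{with}\quad \beta(A,D)=1 .$$
Its *size* is $|A|\,|D|$.

**Theorem A.** Let $G$ be any finite group and $J$ any twist of $\mathbb CG$, with associated pair $(M,\psi)$.

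1. $(\mathbb CG)_J$ is $p$-integral if and only if there is an orthogonal triple in which $N$ is a $p$-group and whose size is the $p$-part $|M|_p$ of $|M|$.
2. The following are equivalent.
   * (a) $(\mathbb CG)_J$ is integral.
   * (b) $(\mathbb CG)_J$ is $p$-integral for every $p$.
   * (c) There is an orthogonal triple of size $|M|$.
   * (d) For some number field $K$ there are a Hopf order $T$ of $KG$ over $\mathcal O_K$ and a twist $J'$ cohomologous to $J$ with $J'^{\pm1}\in T\otimes T$.

Every triangular semisimple complex Hopf algebra is of the form $(\mathbb CG)_J$ [EG]. So Theorem A decides the existence of Hopf orders for this whole class. The classification of finite simple groups is not used.

**Corollary 1.** Let $K$ be a number field, $\mathcal O_K\subseteq R\subseteq K$ a ring, and $J$ any twist of $KG$. Suppose that $(KG)_J$ has a Hopf order over $R$. Then $1/p\in R$ for every prime $p$ dividing $|M|$ such that $G$ has no non-trivial normal $p$-subgroup. In particular, if $G$ is non-abelian simple, or $G=S_n$ with $n\ge5$, then $1/|M|\in R$, and *no* non-trivial twist of $\mathbb CG$ is integral.

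This contains the main theorems of [CM2] and [CCM]. The existence statement of [CM3] is the case of Theorem A in which $M$ and $N$ are abelian and $A=D$.

**Corollary 2.** If $J$ is non-trivial and $(\mathbb CG)_J$ is a simple Hopf algebra, then $(\mathbb CG)_J$ is not integral.

**Corollary 3.** Let $M\cong C_p\times C_p$. Then $(\mathbb CG)_J$ is integral if and only if $M$ meets some abelian normal subgroup of $G$ non-trivially, or the normal closure of $M$ has class at most $2$. For every prime $p$ there is a non-integral semisimple Hopf algebra whose dimension is a power of $p$.

These corollaries give negative answers to Questions 5.1, 5.3 and 5.4 of [CM2].

The proof has three parts. Section 3 enlarges any Hopf order of $(KG)_J$ to one that can be untwisted. Sections 4 and 5 extract an orthogonal triple from the untwisted order. Section 6 constructs an order from a triple.

## 2. Twists and Galois algebras

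This section recalls standard material (cf. [Mo, EG]) in the form we need. Let $R$ be a field or a Dedekind domain. Let $Y$ be a Hopf algebra over $R$, finitely generated and projective, and write $Y^*=\mathrm{Hom}_R(Y,R)$.

A *Galois $Y$-algebra* is a non-zero left $Y$-module algebra $\mathcal B$, finitely generated and projective over $R$, for which
$$\mathrm{can}:\mathcal B\otimes\mathcal B\to\mathrm{Hom}_R(Y,\mathcal B),\qquad a\otimes b\mapsto\big(y\mapsto a\,(y\cdot b)\big)$$
is bijective.

For $F\in Y\otimes Y$, let $\mathcal B_F$ be $Y^*$ with
$$(y\cdot b)(x)=b(xy),\qquad (ab)(x)=(a\otimes b)(F\Delta(x)).$$
The two twist equations say that $\mathcal B_F$ is associative with unit $\varepsilon$. The transpose of $\mathrm{can}$ is $x\otimes y\mapsto F\Delta(x)(1\otimes y)$, which is bijective exactly when $F$ is invertible in $Y\otimes Y$. So $\mathcal B_F$ is Galois with unit $\varepsilon$ exactly when $F$ is a twist for $Y$. Two twists give isomorphic module algebras exactly when they are cohomologous.

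Conversely, let $\mathcal B$ be Galois. Call $\ell\in\mathcal B^*$ a *generator* if
$$b\mapsto\hat b,\qquad \hat b(y)=\ell(y\cdot b),$$
is a bijection $\mathcal B\to Y^*$. Then $\ell(1)$ is a unit, and we normalize it to be $1$. The formula
$$(\hat a\otimes\hat b)(F)=\ell(ab)\tag{2.1}$$
defines a twist $F$ with $\mathcal B\cong\mathcal B_F$.

Generators exist when $R$ is local. Indeed, $\mathrm{can}$ gives an isomorphism of $Y$-modules $\mathcal B^{d}\cong (Y^*)^{d}$, where $d=\mathrm{rank}\,Y$. Now apply Krull–Schmidt over the residue field, and then Nakayama's lemma.

**Lemma 2.1.** Let $\mathcal B$ be a $Y$-module algebra, with $\mathcal B$ and $Y$ free of the same rank. Suppose that $\Lambda\in Y$ maps $\mathcal B$ into $R1$ and that the form $\Lambda\cdot(ab)$ is perfect. Then $\mathcal B$ is Galois.

*Proof.* The map $\mathrm{can}$ is a map of free left $\mathcal B$-modules. Its $\mathcal B$-dual is
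$$Y\otimes\mathcal B\to\mathrm{End}_R(\mathcal B),\qquad y\otimes c\mapsto(a\mapsto(y\cdot a)c).$$
The image contains all maps $a\mapsto(\Lambda\cdot(ab))c$, and these span $\mathrm{End}_R(\mathcal B)$. The ranks agree, so the dual map is bijective. ∎

The classification in [Mo] and [EG, §§3–5] says the following. Every twist of $\mathbb CG$ is cohomologous to a twist $J$ of some $\mathbb CM$ for which $\mathcal B_J$ is a simple algebra $\mathbb C^\psi M=\bigoplus_{m\in M}\mathbb Cu_m$, with $m$ acting as conjugation by $u_m$.

We take $\psi$ with values in roots of unity. By the above, $J$ may then be taken over a number field $K$, with
$$\mathcal B_J\cong\mathcal A:=K^\psi M .$$
We always take $K$ large enough to split the semisimple algebras that occur. As an $M$-module $\mathcal A$ is regular, so
$$\dim\mathcal A^S=[M:S]\qquad(S\le M).\tag{2.2}$$
Since $\beta(a,b)=u_au_bu_a^{-1}u_b^{-1}$, the function $\beta$ is invariant under conjugation. It is bimultiplicative on any pair of subgroups that centralize each other.

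Over a Dedekind domain, Hopf orders pass to duals, to Hopf subalgebras (by intersection) and to quotients (by taking images). They contain all group-like elements [CM1, §1].

## 3. Untwisting

In Sections 3–5, $K$ is a finite extension of $\mathbb Q_p$. Its ring of integers is $R$, with uniformizer $\pi$ and residue field $k$. The valuation $v$ is normalized by $v(p)=1$.

**Theorem B.** Let $J\in KM\otimes KM$ be a twist and $X$ a Hopf order of $(KG)_J$ over $R$. After a finite extension of $K$, there are $\nu\in(KM)^\times$ and a Hopf order $T$ of $KG$ such that $\nu X\nu^{-1}\subseteq T$ and the twist $(\nu\otimes\nu)J\Delta(\nu)^{-1}$ is a unit of $T\otimes T$.

Together with Theorem A(2), this addresses the question from [CM3]. The inclusion cannot always be an equality: take $G=M$ a non-trivial abelian $p$-group and $X=RM$.

The Hopf algebra $H=(KG)_J$ is triangular, with $\mathcal R=J_{21}J^{-1}$. Its antipode $\mathcal S$ is an involution.

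**Lemma 3.1.** $X$ is contained in a Hopf order $X''$ of $H$ with $\mathcal R\in X''\otimes X''$.

*Proof.* We take the image of the Drinfeld double of $X$. The map $f\mapsto(\mathrm{id}\otimes f)(\mathcal R)$ is a Hopf map $H^{*\mathrm{op}}\to H$. So the image $X'$ of $X^*$ is finitely generated and closed under the Hopf operations. Clearly $\mathcal R\in X'\otimes X$. For $x\in X$,
$$(x\otimes1)\mathcal R=\sum(1\otimes\mathcal Sx_{(1)})\,\mathcal R\,(x_{(2)}\otimes x_{(3)})\in X'X\otimes X .$$
Hence $XX'\subseteq X'X$, and $X''=X'X$ is a Hopf order with the required properties. ∎

Put $Y=X''\cap KM$ and $d=|M|$. Then $Y$ is a Hopf order of $(KM)_J$ and $\mathcal R\in Y\otimes Y$. Thus the $Y$-modules form a symmetric monoidal category over $R$.

Over $K$, this category is symmetrically equivalent to the representations of $M$, by a functor that does not change the underlying modules. Over $\bar k$ we obtain a finite symmetric tensor category $\mathcal C=\mathrm{Rep}(Y\otimes\bar k)$. The Frobenius–Perron dimension in $\mathcal C$ is the ordinary dimension. Symmetric powers are defined as coinvariants, so they commute with base change.

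Let $\mathrm{Ver}_p$ be the Verlinde category, with simple objects $L_1=\mathbf 1,L_2,\dots,L_{p-1}$. For $i\ge2$ one has $\mathrm{Sym}^nL_i=0$ when $n>p-i$ [EOV]. We use the following result.

**Theorem (Etingof–Ostrik [EO]).** Let $\mathcal C$ be a finite symmetric tensor category over an algebraically closed field of characteristic $p$. For $V\in\mathcal C$, let $\sigma$ be the cyclic permutation of $V^{\otimes p}$, and put
$$\mathrm{Fr}_i(V)=\frac{\ker(1-\sigma)\cap\mathrm{im}(1-\sigma)^{i-1}}{\ker(1-\sigma)\cap\mathrm{im}(1-\sigma)^{i}},\qquad \mathrm{Fr}(V)=\bigoplus_{i=1}^{p-1}\mathrm{Fr}_i(V)\boxtimes L_i .$$
Then $\mathrm{FPdim}\,\mathrm{Fr}(V)\le\mathrm{FPdim}\,V$. The objects for which equality holds form a tensor subcategory $\mathcal C_{\rm ex}$, closed under direct sums and subquotients. If $\mathcal C_{\rm ex}=\mathcal C$, there is an exact faithful symmetric tensor functor $\mathcal C\to\mathrm{Ver}_p$.

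**Lemma 3.2.** There is a symmetric fibre functor $\Omega:\mathrm{Rep}(Y\otimes\bar k)\to\mathrm{Vec}_{\bar k}$.

*Proof.* Let $U=Y$ be the regular module and $\bar U=U\otimes\bar k$. On $U_K^{\otimes p}$, the operator $\sigma$ is conjugate to the ordinary cyclic permutation. Its fixed space therefore has dimension $d+(d^p-d)/p$.

Let $m_i$ be the number of Jordan blocks of size $i$ of $\sigma$ on $\bar U^{\otimes p}$. The dimension of a kernel cannot drop under reduction, so
$$\sum_{i=1}^pm_i\ge d+\frac{d^p-d}{p},\qquad\sum_{i=1}^p i\,m_i=d^p .$$
Hence $\sum(p-i)m_i\ge(p-1)d$, and so $\sum_{i<p}m_i\ge d$. Since $m_i=\dim\mathrm{Fr}_i(\bar U)$ and $\mathrm{FPdim}\,L_i\ge1$, we get $\bar U\in\mathcal C_{\rm ex}$.

Every object of $\mathcal C$ is a quotient of a sum of copies of $\bar U$. So $\mathcal C_{\rm ex}=\mathcal C$, and we obtain $\Omega:\mathcal C\to\mathrm{Ver}_p$. This functor preserves Frobenius–Perron dimensions.

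Write $\Omega(\bar U)=\mathbf 1^a\oplus W$, where $W$ has no trivial summand. Then $\mathrm{Sym}\,W$ has finite length, so $\dim\mathrm{Sym}^n\bar U=O(n^{a-1})$. On the other hand,
$$\dim\mathrm{Sym}^n\bar U\ge\dim\mathrm{Sym}^nU_K=\binom{n+d-1}{d-1}.$$
Thus $a=d$ and $W=0$. Therefore $\Omega$ takes values in $\mathrm{Vec}_{\bar k}$. ∎

By Tannakian duality, $\mathcal C\simeq\mathrm{Rep}\,\Gamma$ for a finite group scheme $\Gamma$. We now return to characteristic zero, using a variant of Deligne's splitting algebras [De].

**Lemma 3.3.** After a finite extension of $K$, there is a Galois $Y$-algebra that is commutative in the symmetric category of $Y$-modules.

*Proof.* Let $\Sigma=\mathrm{Sym}(U^{\oplus d})$ and $n=d^2$. Let $s_j\in\Sigma$ be the element $1$ of the $j$-th copy of $U$.

The algebra $\Omega(\Sigma_{\bar k})$ is a polynomial ring in $n$ variables with a linear action of $\Gamma$. The algebra $\Sigma_K$ corresponds to a polynomial ring in $n$ variables with a linear action of $M$. Their Hilbert series agree, so $\Sigma$ is $R$-free. Invariant elements of $\Sigma$ and of $\Sigma_{\bar k}$ are central.

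The $d$ coevaluation maps give a morphism of $Y$-modules
$$\theta:\Sigma^{d}\to\Sigma\otimes U^*=\mathrm{Hom}_R(Y,\Sigma),\qquad(a_j)\mapsto\Big(y\mapsto\sum_ja_j\,(y\cdot s_j)\Big).$$
The map $\Omega(\theta_{\bar k})$ is the generic $d\times d$ matrix. Its determinant is a semi-invariant of $\Gamma$, so some positive power $\bar h_1$ of it is invariant.

The polynomial ring is finite over its ring of $\Gamma$-invariants. Hence $\bar h_1$ extends to a homogeneous system of parameters $\bar h_1,\dots,\bar h_n$ consisting of invariants. We view these as $Y$-invariants of $\Sigma_{\bar k}$. After an unramified extension they lie in $\Sigma/\pi\Sigma$.

*Suitable $p$-power powers of the $\bar h_i$ lift to homogeneous invariants of $\Sigma$.* Suppose that $\partial(y):=y\cdot h-\varepsilon(y)h$ lies in $\pi^m\Sigma$ for all $y\in Y$, where $m\ge1$. Then $h$ is central modulo $\pi$, and
$$y\cdot h^p-\varepsilon(y)h^p\equiv\sum_{i=0}^{p-1}h^i\,\partial(y)\,h^{p-1-i}\equiv p\,\partial(y)h^{p-1}\equiv0\pmod{\pi^{m+1}}.$$
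So by taking powers we can make $m$ as large as we like. Fix a non-zero integral $\Lambda\in Y$; it has $\varepsilon(\Lambda)\neq0$. For large $m$, the invariant $\varepsilon(\Lambda)^{-1}\Lambda\cdot h$ lies in $h+\pi\Sigma$. This proves the claim.

Call the lifts $h_1,\dots,h_n$. By Nakayama's lemma, $\Sigma/(h_1,\dots,h_n)$ vanishes in large degrees. So $\Sigma$ is a finite module over $R[h_1,\dots,h_n]$.

In the polynomial ring corresponding to $\Sigma_K$, the $h_i$ therefore define a finite, hence surjective, morphism $\mathbb A^n\to\mathbb A^n$. After extending $K$, choose a rational point $\xi$ above $(1,0,\dots,0)$. Restriction of functions to the orbit $M\xi$ corresponds to a non-zero quotient module algebra of $\Sigma_K$, of dimension at most $d$.

Let $\mathcal B$ be the image of $\Sigma$ in this quotient. The $h_i$ map to $1,0,\dots,0$. So $\mathcal B$ is finite and free over $R$, of some rank $r$ with $1\le r\le d$.

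The generic determinant is invertible in $\Omega(\mathcal B_{\bar k})$. Hence the map $\mathcal B^d\to\mathrm{Hom}_R(Y,\mathcal B)$ induced by $\theta$ is bijective modulo $\pi$, and so it is surjective. Its image lies in the image of $\mathrm{can}$. Thus $\mathrm{can}$ is surjective, which gives $r^2\ge dr$. So $r=d$ and $\mathrm{can}$ is bijective. Finally, $\mathcal B$ is commutative in the category because it is a quotient of $\Sigma$. ∎

*Proof of Theorem B.* Write the algebra of Lemma 3.3 as $\mathcal B_F$, with $F$ a twist for $Y$. Commutativity means $F=F_{21}\mathcal R$. Equivalently, the twist $FJ$ of $KM$ is symmetric.

Symmetric twists of group algebras over algebraically closed fields are trivial [EG, §3]. So after a finite extension, $(\nu\otimes\nu)FJ\Delta(\nu)^{-1}=1$ for some $\nu\in(KM)^\times$.

Since $F^{\pm1}\in X''\otimes X''$, the lattice $X''$ is a Hopf order of $(KG)_{FJ}$. Hence $T=\nu X''\nu^{-1}$ is a Hopf order of $KG$. Moreover
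$$(\nu\otimes\nu)J\Delta(\nu)^{-1}=(\nu\otimes\nu)F^{-1}(\nu\otimes\nu)^{-1}$$
is a unit of $T\otimes T$. ∎

## 4. Two normal subgroups attached to a Hopf order of $KG$

Let $T$ be a Hopf order of $KG$, and assume that $K$ contains the $|G|$-th roots of unity. Let $\delta:KG\to K$ take the coefficient of $1$, and choose $c$ with $c\,\delta(T)=R$.

Then $c\delta$ generates the integrals of $T^*$. By Larson–Sweedler [LS], the form $c\,\delta(xy)$ is perfect on $T$, and
$$\Lambda_G=c^{-1}\sum_{g\in G}g$$
generates the integrals of $T$. These two facts hold over any discrete valuation ring. Define
$$\phi(G)=2v(c)-v(|G|)=v(|G|)-2v(\varepsilon(\Lambda_G)).$$

A subgroup $S$ receives the order $T_S=T\cap KS$. A quotient $S/S'$ receives the image $T_{S/S'}$ of $T_S$. This defines $\Lambda$ and $\phi$ for all subquotients of $G$.

For commutative group schemes, $v(c)$ is the degree used by Fargues [Fa]. The subgroups constructed below are modelled on the break of his Harder–Narasimhan filtration at slope $1/2$. We need the non-commutative case, and we prove what we use.

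**Lemma 4.1.**

1. For $S\le G$ we have $\Lambda_G\in\Lambda_ST$.
2. For $S\trianglelefteq G$ we have $\phi(G)=\phi(S)+\phi(G/S)$. If $S\le U\le G$, then $T_{U/S}=T_{G/S}\cap K[U/S]$.
3. Strictly enlarging the Hopf order strictly increases $\phi(G)$.
4. If $U$ normalizes $S$, then $\phi(SU)+\phi(S\cap U)\ge\phi(S)+\phi(U)$.
5. Let $U,V$ be subquotients of $G$. Let $\gamma:U\times V\to K^\times$ be bimultiplicative, with kernels $U'$ and $V'$, and suppose that its bilinear extension maps $T_U\times T_V$ to $R$. Then $\phi(U/U')+\phi(V/V')\le0$. If equality holds, $\gamma$ is perfect on $T_{U/U'}\times T_{V/V'}$.
6. There is a normal $p$-subgroup $G^0$ such that $\phi(S)\le\phi(S\cap G^0)-v([S:S\cap G^0])$ for all $S\le G$.
7. Let $G$ be an abelian $p$-group with $\phi(S)\le0$ for all $S\le G$. Then every character of $G$ is congruent to $\varepsilon$ modulo $\pi$ on $T$.

*Proof.* (1) $T_S/\pi T_S$ is a Hopf subalgebra of $T/\pi T$. By Nichols–Zoeller [NZ] and Nakayama's lemma, $T$ is a free left $T_S$-module. Hence $T\cap\Lambda_SKG=\Lambda_ST$, and the left side contains $\Lambda_G$.

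(2) Multiplication by $\Lambda_S$ induces a bijection $K[G/S]\to\Lambda_SKG$. By the proof of (1), it takes $T_{G/S}$ onto $T\cap\Lambda_SKG$. So it takes $\Lambda_{G/S}$ to a unit multiple of $\Lambda_G$, and applying $\varepsilon$ gives additivity. It takes both lattices in the last assertion onto $T\cap\Lambda_SKU$.

(3) Enlarging $T$ cannot decrease $v(c)$. If $v(c)$ is unchanged, the two nested lattices are self-dual for the same form, so they are equal.

(4) The isomorphism $U/(S\cap U)\to SU/S$ maps the first order into the second. Apply (3) and (2).

(5) For abelian $V$, the lattice $T_V^*$ is a Hopf order of $K\widehat V$. Its integrals are generated by $c\delta=(c/|V|)\sum_\chi\chi$. Therefore
$$\phi(\widehat V)=-\phi(V).\tag{4.1}$$
Now $\gamma$ identifies $U/U'$ with the dual group of $V/V'$, and it maps $T_{U/U'}$ into $T^*_{V/V'}$. Apply (3).

(6) Consider the finite flat group scheme $\mathrm{Spec}\,T^*$. Its identity component is normal, has $p$-power order, and has étale quotient [Ta, §3.7]. Let $G^0$ be the generic fibre of this component.

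An étale order is maximal, so $T_{G/G^0}=R[G/G^0]$. Hence $\phi(SG^0/G^0)=-v([S:S\cap G^0])$. Now use (2) and (4).

(7) Apply the construction in (6) to the order $T^*$ of $K\widehat G$. The étale quotient is $\widehat S$ for some $S\le G$, and its order is $T_S^*$. By (4.1), $\phi(S)=v(|S|)$, so $S=1$.

Thus $\mathrm{Spec}\,T$ is connected and $T$ is a local ring. Any two $R$-algebra maps $T\to R$ then agree modulo $\pi$. ∎

Let $\mathcal F$ be the set of $p$-subgroups of $G$ at which $\phi$ attains its maximum over all subgroups. By (6), $\mathcal F$ is non-empty and its members lie in $G^0$. It is stable under conjugation because $G\subset T$. By (4), if one member normalizes another, then their product and their intersection belong to $\mathcal F$.

**Proposition 4.2.** $\mathcal F$ has a largest member $B$. Among the members normal in $B$ there is a smallest one, $A$. Both are normal in $G$, and
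$$[B,B]\le A\le Z(B).$$

*Proof.* Let $B$ be a maximal member of $\mathcal F$, and let $N$ be its normalizer in the $p$-group $G^0$. If $N\ne G^0$, choose $x\in G^0\setminus N$ normalizing $N$. Then $xBx^{-1}\le N$ normalizes $B$ and differs from it. Their product contradicts the maximality of $B$.

So $B\trianglelefteq G^0$. Hence $B$ contains every member of $\mathcal F$, and therefore $B\trianglelefteq G$. Let $A$ be the intersection of the members of $\mathcal F$ that are normal in $B$. Then $A\in\mathcal F$ and $A\trianglelefteq G$.

The linear extension of the commutator map is
$$x\otimes y\mapsto\sum x_{(1)}y_{(1)}\mathcal S(x_{(2)})\mathcal S(y_{(2)}).$$
It maps $T_U\otimes T_V$ into $T_{[U,V]}$. So for any linear character $\chi$ of $[U,V]$, the bilinear extension of $\chi([x,y])$ maps $T_U\times T_V$ to $R$. The same holds inside any subquotient of $G$.

*$A$ is central in $B$.* Otherwise $[A,B]$ is a non-trivial normal subgroup of the $p$-group $B$. It then has a non-trivial $B$-invariant linear character $\chi$. The function $\gamma(a,b)=\chi([a,b])$ is bimultiplicative and non-trivial on $A\times B$.

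Let $A'$ and $B'$ be its kernels. The subgroup $A'$ is proper in $A$ and normal in $B$, so $\phi(A/A')>0$ by the choice of $A$. Also $\phi(B/B')\ge0$. This contradicts Lemma 4.1(5).

*$B/A$ is abelian.* Call a subquotient $P$ of $B$ *balanced* if $\phi(P)=0$ and $\phi(S)\le0$ for all $S\le P$. Then $B/A$ is balanced. We prove by induction on $|P|$ that balanced groups are abelian.

Suppose that $P$ is balanced and not abelian. Choose a non-trivial $P$-invariant linear character $\chi$ of $[P,P]$. The alternating bicharacter $\gamma(x,y)=\chi([x,y])$ has a kernel $C$ with $[P,P]\le C<P$.

By Lemma 4.1(5), $\phi(P/C)\le0$. Also $\phi(C)\le0$, and these two numbers sum to $0$. So both vanish. Hence $\gamma$ is perfect on $T_{P/C}$, and $C$ is balanced.

By induction $C$ is abelian, and so is $[P,P]$. Lemma 4.1(7) gives $\chi\equiv\varepsilon\pmod\pi$ on $T_{[P,P]}$. Then $\gamma\equiv\varepsilon\otimes\varepsilon$ has rank one modulo $\pi$. This contradicts perfectness, since $|P/C|>1$. ∎

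## 5. Necessity in Theorem A(1)

Suppose that $(\mathbb CG)_J$ is $p$-integral. Finite-dimensional Hopf algebras over $\overline{\mathbb Q}$ that become isomorphic over $\mathbb C$ are already isomorphic, by the Nullstellensatz. So after enlarging the number field and completing it, Theorem B applies.

Replacing $J$ by a cohomologous twist of $KM$, we obtain a Hopf order $T$ of $KG$ with $J^{\pm1}\in T_M\otimes T_M$. The corresponding Galois $T_M$-algebra is a $T_M$-stable order $\mathcal E$ in $\mathcal A=K^\psi M$. It is $T_M^*$ with unit $\varepsilon$, so there is $x_0\in\mathcal E$ with $\Lambda_M\cdot x_0=1$.

Take $A\le B$ from Proposition 4.2, and put
$$A_0=M\cap A,\qquad A_1=\{a\in A_0:\beta(a,A_0)=1\}.$$
The algebra $\mathcal A^{A_0}$ is the commutant of $K^\psi A_0$ in the matrix algebra $\mathcal A$. It is therefore semisimple, with the same centre as $K^\psi A_0$, namely $K^\psi A_1$.

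Since $\mathcal A^M=K$, the group $M$ permutes the $|A_1|$ simple factors of $\mathcal A^{A_0}$ transitively. Fix one factor $\mathrm{Mat}_m(K)$. Let $f$ be its identity element and $S\ge A_0$ its stabilizer. By (2.2),
$$[M:S]=|A_1|,\qquad m^2=[S:A_0].\tag{5.1}$$

Let $P$ be a Sylow $p$-subgroup of $S$. It contains $A_0$. We claim that $P\le B$.

Let $\mathrm{tr}:\mathcal A^{A_0}\to K$ be the matrix trace on the chosen factor. It is $P$-invariant, and it is $R$-valued on the $T_M$-stable order $\mathcal E\cap\mathcal A^{A_0}$. This order contains $x=\Lambda_{A_0}\cdot x_0$, and $\Lambda_M\cdot x=\varepsilon(\Lambda_{A_0})1$.

By Lemma 4.1(1), $\Lambda_M=\Lambda_Pw$ for some $w\in T_M$. Therefore
$$m\,\varepsilon(\Lambda_{A_0})=\mathrm{tr}(\Lambda_M\cdot x)=\varepsilon(\Lambda_P)\,\mathrm{tr}(w\cdot x)\in\varepsilon(\Lambda_P)R .$$
Since $2v(m)=v([P:A_0])$, this says that $\phi(P)\ge\phi(A_0)$. As $P\cap A=A_0$, Lemma 4.1(4) gives $\phi(PA)\ge\phi(A)$. So $PA\in\mathcal F$, and $P\le B$ as claimed.

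In particular $P$ centralizes $A_0$. Also $P$ fixes $f$, and $u_af\in K^\times f$ for $a\in A_1$. It follows that $\beta(A_1,P)=1$.

So $\beta$ defines a homomorphism $P\to\widehat{A_0/A_1}$, which is already surjective on $A_0$. Let $D$ be its kernel. By (5.1),
$$|A_0|\,|D|=|P|\,|A_1|=|M|_p .$$
Thus $(B,A_0,D)$ is the required orthogonal triple. ∎

## 6. Sufficiency in Theorem A(1)

Now let $R=\mathcal O_{K,\mathfrak p}$ with $\mathfrak p\mid p$ and $v(p)=1$. The number field $K$ is assumed to contain enough roots of unity and an element $t$ with $t^2=\zeta_p-1$. Thus $v(t)=1/(2p-2)$.

Call a pair $(A,B)$ of normal subgroups of a finite group *admissible* if $[B,B]\le A\le Z(B)$. Call it *elementary* if moreover $B/A$ has exponent dividing $p$.

The next construction combines the idempotent orders of [CM3], which are the case $A=B$, with generators $(g-1)/t$ of the kind used by Larson [La].

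**Lemma 6.1.** An elementary pair $(A,B)$ in $G$ determines a Hopf order $T(G,A,B)$ of $KG$ with the following properties.

1. It contains all idempotents of $KA$.
2. Its constant $c$, defined as in Section 4, satisfies $2v(c)=v(|A||B|)$.
3. Let $(A',B')$ be an elementary pair in $G'$. A homomorphism $G\to G'$ mapping $A$ into $A'$ and $B$ into $B'$ maps $T(G,A,B)$ into $T(G',A',B')$. For the quotient by a normal subgroup contained in $A$, with the image pair, this map is onto.

*Proof.* Put $q=p$ for odd $p$, and $q=4$ for $p=2$. For $\alpha\in\widehat A$, the primitive idempotent $e_\alpha\in KA$ is central in $KB$. Define
$$E_\alpha=\{w=\lambda be_\alpha:\ \lambda\in K^\times,\ b\in B,\ w^q=e_\alpha\}.$$
Two such elements commute up to a $p$-th root of unity, and $p$ divides $\binom q2$. So $E_\alpha$ is a group. It is an extension of $B/A$ by $\mu_q$.

Let $Q_\alpha$ be the $R$-algebra with identity $e_\alpha$ generated by the elements
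$$x_w=(w-e_\alpha)/t,\qquad w\in E_\alpha.$$
Choose $w_1,\dots,w_s\in E_\alpha$ lifting a basis of $B/A$, with $w_i^p=e_\alpha$, and write $x_i=x_{w_i}$.

We have $x_{ww'}=x_w+x_{w'}+t\,x_wx_{w'}$, and $(\zeta-1)/t\in R$ for $\zeta\in\mu_q$. So the $x_i$ generate $Q_\alpha$. Each $x_i$ is a root of the monic polynomial $\prod_{\zeta\in\mu_p}(x-(\zeta-1)/t)$ over $R$. If $w_jw_i=\zeta w_iw_j$, then $\zeta\in\mu_p$ and
$$x_jx_i=\zeta x_ix_j+\frac{\zeta-1}{t^2}\,(e_\alpha+tx_i+tx_j),\qquad\frac{\zeta-1}{t^2}\in R .$$
Hence the monomials $x_1^{k_1}\cdots x_s^{k_s}$ with $0\le k_i<p$ span $Q_\alpha$. So $Q_\alpha$ is an order in $e_\alpha KB$, and it contains $Be_\alpha$.

Conjugation by $G$ permutes the $Q_\alpha$. Therefore
$$T(G,A,B)=\sum_{\alpha\in\widehat A,\ g\in G}Q_\alpha g$$
is an order in $KG$. The counit is $R$-valued on any order, and the antipode maps $E_\alpha$ to $E_{\alpha^{-1}}$.

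For $w\in E_\alpha$ we can write $\Delta(w)=\sum_{\alpha'\alpha''=\alpha}w'\otimes w''$ with $w'\in E_{\alpha'}$ and $w''\in E_{\alpha''}$. Then
$$\Delta(e_\alpha)=\sum e_{\alpha'}\otimes e_{\alpha''},\qquad \Delta(x_w)=\sum\big(x_{w'}\otimes w''+e_{\alpha'}\otimes x_{w''}\big).$$
So $T(G,A,B)$ is a Hopf order, and (1) holds.

The functional $\delta$ vanishes on $Q_\alpha g$ for $g\notin B$, and
$$\delta(x_1^{k_1}\cdots x_s^{k_s})=(-t)^{-\sum k_i}/|A|.$$
So we may take $c=|A|\,t^{s(p-1)}$, which gives (2).

In (3), the image of $e_\alpha$ is a sum of idempotents $e_{\alpha'}$. The image of $w\in E_\alpha$ is a sum of one element from each corresponding $E_{\alpha'}$. This gives the inclusion. In the quotient case every generator lifts. ∎

**Lemma 6.2.** Let $(N,A_*,D_*)$ be an orthogonal triple.

1. There is an admissible pair $(A_0,B_0)$ in $M$ with $A_0\le Z(N)$, $B_0\le N$, $\beta(A_0,B_0)=1$ and $|A_*||D_*|\le|A_0||B_0|\le|M|$.
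2. If $N$ is a $p$-group, there are elementary pairs $(A,B)$ in $G$ and $(A_0,B_0)$ in $M$, consisting of $p$-groups, with $A_0\le A$, $B_0\le B$, $\beta(A_0,B_0)=1$ and $|A_0||B_0|\ge|A_*||D_*|$.

*Proof.* (1) Put $A'=M\cap Z(N)$ and $D'=\{b\in M\cap N:\beta(A',b)=1\}$. Both are normal in $M$. The group $D_*/(D_*\cap D')$ embeds in $\widehat{A'/A_*}$, so $|A_*||D_*|\le|A'||D'|$.

Take $A_0=A'\cap D'$ and $B_0=A'D'$. Then $|A_0||B_0|=|A'||D'|$ and $\beta(A_0,B_0)=1$. Also $[B_0,B_0]=[D',D']\le A_0$. The upper bound follows from $K^\psi B_0\subseteq\mathcal A^{A_0}$ and (2.2).

(2) Start with $(A,B)=(Z(N),N)$ and the pair from (1). Suppose that $p^n$ kills both $B/A$ and $B_0/A_0$, with $n\ge2$. Put $e=p^{n-1}$ and define
$$A^+/A=\{x^e:x\in B/A\},\qquad B^-/A=\{x\in B/A:x^e=1\}.$$
Then $A^+\le B^-$ and $|A^+||B^-|=|A||B|$, and $e$ kills $B^-/A^+$. The new pair is admissible, because $[b^e,b']=[b,b'^e]=1$ for $b\in B$ and $b'\in B^-$.

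Make the same replacement for $(A_0,B_0)$. The inclusions between the two pairs persist. The elements $u_b$, $b\in B_0$, generate a group of class at most $2$, in which $u_a$ is central for $a\in A_0$. The same commutator identity in that group gives $\beta(A_0^+,B_0^-)=1$. Repeat until $n=1$. ∎

**Proposition 6.3.** Suppose there is an orthogonal triple of size $|M|_p$ in which $N$ is a $p$-group. Then there are Hopf orders $T_0\subset KM$ and $T\subset KG$ over $R$ with $T_0\subseteq T$, and an order $\mathcal E\subset K^\psi M$ that is a Galois $T_0$-algebra.

*Proof.* Take the pairs of Lemma 6.2(2). Put $T=T(G,A,B)$ and $T_0=T(M,A_0,B_0)$. Then $T_0\subseteq T$, and the constant $c$ of $T_0$ satisfies
$$2v(c)\ge v(|M|).\tag{6.1}$$

Let $\psi$ take values in $\mu_n$, and let $\tilde M$ be the corresponding central extension of $M$ by $\mu_n$. Since $\beta(A_0,B_0)=1$, the preimages $(\tilde A_0,\tilde B_0)$ form an elementary pair. The order $\tilde T=T(\tilde M,\tilde A_0,\tilde B_0)$ has constant $nc$, and it maps onto $T_0$.

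Let $e\in\tilde T$ be the central idempotent belonging to the tautological character of $\mu_n$. Then $eK\tilde M=K^\psi M$, and we put $\mathcal E=e\tilde T$. The adjoint action of $\tilde T$ preserves $\mathcal E$ and factors through $T_0$. So $\mathcal E$ is a $T_0$-module algebra.

Let $\tau:K^\psi M\to K$ take the coefficient of $u_1=1$. The perfect form $nc\,\delta(xy)$ on $\tilde T$ restricts to the perfect form $c\,\tau(xy)$ on the direct factor $\mathcal E$.

Since $K^\psi M$ has centre $K$, we have $\sum_mu_mxu_m^{-1}=|M|\tau(x)$. So the integral $\Lambda=c^{-1}\sum_m m$ of $T_0$ satisfies
$$\Lambda\cdot(xy)=\frac{|M|}{c^2}\;c\,\tau(xy)\qquad(x,y\in\mathcal E).$$
The left side lies in $\mathcal E\cap K=R$, so $|M|/c^2\in R$. By (6.1), $|M|/c^2$ is a unit. Lemma 2.1 now shows that $\mathcal E$ is Galois. ∎

By Section 2, $\mathcal E\cong\mathcal B_{J'}$ for a twist $J'$ of $T_0$, and $J'$ is cohomologous to $J$ over $K$. Since $J'^{\pm1}\in T\otimes T$, the lattice $T$ is a Hopf order of $(KG)_{J'}\cong(KG)_J$. This completes the proof of Theorem A(1). ∎

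## 7. The global theorem and the corollaries

**Proof of Theorem A(2).** The implications (d)⇒(a)⇒(b) are clear.

Taking Sylow $p$-subgroups in a triple of size $|M|$ gives a triple of size $|M|_p$. Conversely, the product of such triples over the primes dividing $|M|$ is an orthogonal triple of size $|M|$. Here we use that $\beta$ is trivial on commuting elements of coprime orders. So (b)⇔(c) by part (1).

Assume (c), and choose $K$ large enough for all $p$ dividing $|M|$. At each prime of $K$ dividing $|M|$, take the three lattices of Proposition 6.3. At every other prime, with local ring $R$, take $RM$, $RG$ and $R^\psi M$. The last is a Galois $RM$-algebra by Lemma 2.1.

These local lattices are the localizations of $\mathcal O_K$-lattices $T_0\subseteq T$ and $\mathcal E$. The conditions involved are local. So $T_0$ and $T$ are Hopf orders, and $\mathcal E$ is a Galois $T_0$-algebra. After extending $K$ we may assume that these lattices are free.

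For $\ell\in\mathcal E^*$, the determinant of the map $\mathcal E\to T_0^*$, $b\mapsto\hat b$, is a homogeneous polynomial in the coordinates of $\ell$. Generators exist locally, so its coefficients generate the unit ideal. By the theorem of Skolem and Dade [Da], such a form takes a unit value at some point with algebraic integer coordinates.

So $\mathcal E$ has a generator after a finite extension of $K$. Formula (2.1) then gives the twist required in (d). ∎

**Proof of Corollary 1.** If $1/p\notin R$, localizing at a maximal ideal containing $p$ shows that $(\mathbb CG)_J$ is $p$-integral. If $G$ has no non-trivial normal $p$-subgroup, the triple in Theorem A(1) has $N=1$. Hence $|M|_p=1$. ∎

**Proof of Corollary 2.** Suppose that $H=(\mathbb CG)_J$ is integral and $M\ne1$. Take an orthogonal triple of size $|M|$. Its normal subgroup $N$ is non-trivial.

If $N=G$, then $G$ is nilpotent. It is not of prime order, because $|M|>1$ is a square. A central subgroup of prime order then spans a proper non-trivial central Hopf subalgebra of $H$, so $H$ is not simple.

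Now let $N\ne G$. Lemma 6.2(1) gives $(A_0,B_0)$ with $|A_0||B_0|=|M|$. Write $\mathcal A=\mathbb C^\psi M=\mathrm{End}(W)$. Let $f$ be a primitive idempotent of the commutative algebra $\mathbb C^\psi A_0$, and write $u_af=\eta(a)f$ for $a\in A_0$.

The group $M$ permutes these $|A_0|$ idempotents transitively, and $B_0$ fixes them. So the stabilizer of $f$ is $B_0$, and $\mathcal A=\mathrm{Ind}_{B_0}^M(f\mathcal A)$. The $B_0$-module $f\mathcal A=fW\otimes W^*$ is regular, because it has dimension $|B_0|$ and $\mathrm{tr}_W(u_b)=0$ for $b\ne1$.

Hence there is a generator $\ell$ of $\mathcal A^*$ with $\ell(x)=\ell(fx)$. Replace $J$ by the twist (2.1) attached to $\ell$. For $a\in A_0$,
$$\ell(u_ax)=\eta(a)\ell(x),\qquad\ell(xu_a)=\eta(a)\ell(a^{-1}\cdot x).$$
That is,
$$(\hat u_a\otimes\mathrm{id})(J)=\eta(a)1,\qquad(\mathrm{id}\otimes\hat u_a)(J)=\eta(a)a^{-1}.$$
By a dimension count, the $\hat u_a$ span the functions on $M/B_0$. So the projection $\rho:\mathbb CG\to\mathbb C[G/N]$ satisfies
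$$(\rho\otimes\mathrm{id})(J)=1\otimes1,\qquad(\mathrm{id}\otimes\rho)(J)\in\mathbb CA_0\otimes\mathbb C[G/N].$$

Thus $\rho:H\to\mathbb C[G/N]$ is a surjective Hopf map. Since $A_0\le Z(N)$, every element of $N$ is both a left and a right coinvariant of $\rho$. Both spaces of coinvariants have dimension $|N|$ [Sch], so both equal $\mathbb CN$. Therefore $\mathbb CN$ is a proper non-trivial normal Hopf subalgebra of $H$. ∎

**Proof of Corollary 3.** In a triple $(N,A,D)$ of size $p^2$, either $A\neq1$, and then $M$ meets $Z(N)$ non-trivially, or $D=M\le N$. Conversely, the two conditions in the statement give triples of the form $(N,\langle a\rangle,\langle a\rangle)$ and $(N,1,M)$ respectively.

Let $Q$ be a $p$-group of class at least $3$, and let $x$ generate the top group of $P=Q\wr C_p$. The normal closure of $x$ contains all elements $(g,g^{-1},1,\dots,1)$ of the base group. So it has $Q$ as a subquotient, and its class is at least $3$.

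Take $G=P\times P$ and $M=\langle x\rangle\times\langle x\rangle$. Every non-trivial element of $M$ has normal closure of class at least $3$. Hence $(\mathbb CG)_J$ is not integral. ∎

Applying Masuoka's theorem [Mk] repeatedly to duals, a semisimple Hopf algebra of dimension $p^n$ has a lower normal series with factors $\mathbb CC_p$. So these examples answer Question 5.3 of [CM2] in the negative. The smallest non-integral term of such a series is an extension of two integral Hopf algebras, which answers Question 5.4.

**Example.** Let $G$ be the product of the dihedral groups of orders $2m$ and $2n$, and let $M$ be generated by one reflection from each factor. In the first factor, the normal closure of a reflection is abelian exactly when $m\mid4$. It has class at most $2$ exactly when $m\mid8$. By Corollary 3,
$$(\mathbb CG)_J\text{ is integral}\iff m\mid4,\quad\text{or}\quad n\mid4,\quad\text{or}\quad m=n=8 .$$
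For $m=n=8$ an order exists although $M$ meets every abelian normal subgroup trivially. So "class at most two" cannot be replaced by "abelian" in Theorem A. For $(m,n)=(8,16)$ we obtain a non-integral semisimple Hopf algebra of dimension $2^9$.
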